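\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Motivic cohomology of Frobenius kernels\\ without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Primozic's computation of the mod $p$ motivic cohomology of $BG_{(r)}$, including the formula for the integral Bockstein. Here $G_{(r)}$ is a Frobenius kernel of a split reductive group $G$ over a perfect field whose characteristic $p$ does not divide the torsion index of $G$. We show that the $p$-local motive of the universal $G$-torsor is the tensor product of the fibers of its characteristic classes. Frobenius makes these classes divisible by $p$, and so each factor splits mod $p$. The method also gives the $p$-local Chow ring of $BG_{(r)}$, and the ring structure when $p=2$.
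\end{abstract}

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, a split reductive group $G$ over $k$, and an integer $r\geq 1$. The kernel $G_{(r)}$ of the $r$-fold Frobenius of $G$ has only one point, but its torsors have many characteristic classes. They lie in the motivic cohomology of the classifying space $BG_{(r)}$ of Totaro \cite{TotChow} and Morel--Voevodsky \cite{MorVoe}. The basic example is $\mu_{p}\subset\mathbb{G}_{m}$. Voevodsky computed the cohomology of $B\mu_{p}$ from the Gysin sequence of $B\mu_{p}\to B\mathbb{G}_{m}$, which splits mod $p$ because the Euler class is divisible by $p$ \cite[\S 6]{Voe}. As for the group $G$ itself, Pushin determined the motivic cohomology of $GL_{n}$ \cite{Pus}, and Biglari determined the rational motive of any split reductive group \cite{Big}.

Primozic extended Voevodsky's calculation to all $G$ for which $p$ is a non-torsion prime \cite[Theorem 0.1]{Pri}. For such a group, $CH^{*}(BG)_{(p)}$ is a polynomial ring on homogeneous classes $y_{1},\ldots,y_{m}$, whose degrees $r_{1},\ldots,r_{m}$ are the fundamental degrees of $G$. Our purpose is to give a simpler proof of his theorem.

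\begin{theorem}[Primozic; Theorem \ref{main} below]\label{intro}
Suppose that $p$ is a non-torsion prime for $G$. There are classes $g_{i}\in H^{2r_{i}-1}(BG_{(r)},\Fp(r_{i}))$, for $1\leq i\leq m$, with the following properties.
\begin{enumerate}
\item As bigraded $CH^{*}(BG)/p$-modules, and as rings if $p>2$,
\begin{align*}
H^{*}(BG_{(r)},\Fp(*))&\cong CH^{*}(BG)/p\otimes H^{*}(G,\Fp(*))\\
&\cong \Fp[y_{1},\ldots,y_{m}]\otimes\bigwedge\nolimits^{*}(g_{1},\ldots,g_{m}).
\end{align*}
\item The integral Bockstein satisfies $\delta(g_{i})=p^{rr_{i}-1}y_{i}$ in $CH^{*}(BG_{(r)})_{(p)}$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{Pri}, which applies Krishna's Eilenberg--Moore spectral sequence \cite{Kri} in three stages. The first computes the cohomology of $G$, with the help of a K\"unneth theorem and the structure theory of Hopf algebras. The second proves freeness over $CH^{*}(BG)/p$ by a double induction. The third obtains the Bockstein formula by comparing two integral spectral sequences.

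We replace all three stages by one statement. Let $U\to X$ approximate the universal $G$-torsor. View $y_{i}$ as a map $\mathbb{Z}_{(p)}\to\mathbb{Z}_{(p)}(r_{i})[2r_{i}]$ of motives over $X$, and let $K_{i}$ be its fiber. Theorem \ref{koszul} says that
\begin{equation}\label{introkoszul}
M_{X}(U)\cong K_{1}\otimes\cdots\otimes K_{m}.
\end{equation}
There is a map from left to right because the $y_{i}$ vanish on $U$. It is an isomorphism because both sides are built from Tate motives and, in the relevant weights, both have the cohomology of a point. Now $U/G_{(r)}\to X$ is the pullback of $U\to X$ by Frobenius, which multiplies $y_{i}$ by $p^{rr_{i}}$. Each factor can therefore be treated just as for $\mu_{p}$: a single map of triangles produces $g_{i}$, its Bockstein, and the splitting mod $p$. The cohomology of $G$ comes out at the end, by restriction to a fiber.

Like \cite{Pri}, we start from the flag bundle formula and the Geisser--Levine theorem. We also use the formal properties of motives over a smooth base, which are listed in section \ref{secmotives}.

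Formula \eqref{introkoszul} has several antecedents. It is a motivic form of the classical Koszul model for the real cohomology of a principal bundle \cite{Car}. The closest motivic result is due to Smirnov and Vishik, who wrote the mod $2$ motive of an $O(n)$-torsor as a tensor product of shifted cones of its subtle Stiefel--Whitney classes \cite[Theorem 3.2.2]{SmiVis}. From homotopy theory we borrow two devices: killing a regular sequence by a tensor product of cones \cite[Chapter V]{EKMM}, and testing a map between objects built from the unit on global cohomology \cite[\S 7]{MNN}. Passing through the flag variety to see that a motive is mixed Tate goes back at least to \cite{Big,HubKah}.

Sections \ref{secmotives} and \ref{secclass} contain the background, and sections \ref{sectorsor} and \ref{secmain} contain the proof. Section \ref{seccomplements} is not needed for Theorem \ref{intro}. There we compute $CH^{*}(BG_{(r)})_{(p)}$ and remove the restriction $p>2$.

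\section{Motivic cohomology}\label{secmotives}

Put $\Lambda=\mathbb{Z}_{(p)}$, and let $A$ be either $\Lambda$ or $\Fp$. Schemes are separated and of finite type over $k$. For $X$ smooth, write
\[
H^{**}(X,A)=\bigoplus_{i,j}H^{i}(X,A(j)).
\]
We call $i$ the degree and $j$ the weight. This ring is homotopy invariant and is graded-commutative with respect to degree \cite{MVW}. By the comparison with higher Chow groups \cite{Voe2}, the group $H^{i}(X,A(j))$ vanishes if $j<0$ or $i>2j$, equals $CH^{j}(X)\otimes A$ if $i=2j$, and is unchanged by removing a closed subset of codimension $>j$. After localization at $p$, the integral Bockstein $\delta$ is the connecting map for $\Lambda\xrightarrow{p}\Lambda\to\Fp$.

By Geisser--Levine \cite[Theorem 1.1]{GeiLev}, $H^{i}(k,\Fp(j))=0$ for $i\neq j$. For $i=j>0$ this group is $K^{M}_{j}(k)/p$, which vanishes as $k$ is perfect. Thus
\begin{equation}\label{point}
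H^{**}(k,\Fp)=\Fp.
\end{equation}

For $X$ smooth, let $\D(X,A)$ be the homotopy category of modules over the motivic Eilenberg--MacLane spectrum $HA$ on $X$. It is a closed tensor triangulated category. We denote its unit by $A$ and abbreviate $M(j)[2j]$ to $M\{j\}$. We use the following standard properties; see \cite[\S 2]{CD1} and \cite[\S\S 2.4, 7.2]{CD2}. None of them requires $p$ to be invertible in $A$.

\begin{enumerate}[label=(M\arabic*)]
\item A smooth $X$-scheme $Y$ has a motive $M_{X}(Y)$, covariant in $Y$, with $M_{X}(X)=A$ and
\[
M_{X}(Y\times_{X}Y')=M_{X}(Y)\otimes M_{X}(Y'),\qquad \Hom(M_{X}(Y),A(j)[i])=H^{i}(Y,A(j)).
\]
The cup product of two classes is their tensor product composed with the diagonal. The functors $\Hom(M_{X}(Y)(j)[i],-)$, for $Y$ affine and $i,j\in\mathbb{Z}$, jointly detect isomorphisms.

\item Pullback along a morphism of smooth schemes and reduction $\D(X,\Lambda)\to\D(X,\Fp)$ are exact tensor functors, compatible with twists and with motives of smooth schemes. Reduction is left adjoint to the forgetful functor.

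\item A Zariski locally trivial bundle of affine spaces $Y'\to Y$ induces an isomorphism of motives. A $\mathbb{G}_{m}$-torsor $Y'\to Y$ gives a Gysin triangle
\[
M_{X}(Y')\to M_{X}(Y)\to M_{X}(Y)\{1\}\to M_{X}(Y')[1].
\]

\item If $Y\to X$ is smooth and projective, then $M_{X}(Y)$ is strongly dualizable.
\end{enumerate}

For any object $M$ of $\D(X,\Lambda)$, we put $H^{i,j}(M)=\Hom(M,\Lambda(j)[i])$. The sum $H^{**}(M)$ of these groups is a module over $H^{**}(X,\Lambda)$.

\section{Classifying spaces}\label{secclass}

Choose a split maximal torus and a Borel subgroup $T\subset B\subset G$, and let $m=\dim T$. These groups come from split groups over $\Fp$, and we fix an embedding $G\subset GL_{n}$ defined over $\Fp$.

Given $N\geq 0$, let $U$ be the scheme of $n\times(n+N)$ matrices of rank $n$. Its complement in the space of all matrices has codimension $N+1$, so
\begin{equation}\label{contractible}
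H^{**}(k,A)\to H^{**}(U,A)\quad\text{is bijective in weights }\leq N.
\end{equation}
Every closed subgroup scheme $H\subset G$ acts freely on $U$, and the quotient $U/H$ is smooth and quasi-projective. By definition, $H^{**}(BH,A)$ agrees with $H^{**}(U/H,A)$ in weights $\leq N$; see \cite{TotChow,EdiGra} for the independence of choices. We write
\[
X=U/G,\qquad P=U/G_{(r)}.
\]

The torsion index of $G$ is the index of the image of $CH^{d}(BT)\to CH^{d}(G/B)\cong\mathbb{Z}$, where $d=\dim G/B$. From now on we assume that $p$ is a non-torsion prime, meaning that it does not divide this index. Set $R=CH^{*}(BG)_{(p)}$ and $S=CH^{*}(BT)_{(p)}$. The ring $S$ is polynomial on the first Chern classes of a basis of the characters of $T$. We quote the following form of the splitting principle.

\begin{theorem}[{\cite{Dem}, \cite[Theorem 1.3]{TotSpin}, \cite[Theorem 16.1]{TotBook}}]\label{flag}
\leavevmode
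\begin{enumerate}
\item The ring $R$ is a polynomial ring $\Lambda[y_{1},\ldots,y_{m}]$, with $y_{i}$ homogeneous of degree $r_{i}\geq1$. The $R$-module $S$ is free on finitely many homogeneous elements $e_{a}$, of degrees $d_{a}$.
\item For a $G$-torsor $Q\to Y$ over a smooth quasi-projective scheme, the images of the $e_{a}$ form a basis of $H^{**}(Q/T,\Lambda)$ over $H^{**}(Y,\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{cohBG}
The natural map $H^{**}(k,A)[y_{1},\ldots,y_{m}]\to H^{**}(BG,A)$ is an isomorphism.
\end{lemma}
\begin{proof}
Take $A=\Lambda$ and apply the faithfully flat functor $-\otimes_{R}S$. By Theorem \ref{flag}, the map becomes $H^{**}(k,\Lambda)\otimes_{\Lambda}S\to H^{**}(BT,\Lambda)$, which is bijective by the projective bundle formula. As $R$ is free over $\Lambda$, the case $A=\Fp$ follows from the Bockstein sequence and the five lemma.
\end{proof}

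Let $F$ raise every entry of a matrix to the power $p^{r}$. This defines $k$-endomorphisms of $U$ and of $G$, with $F(gu)=F(g)F(u)$, and hence endomorphisms of $X$ and $U/T$. On $G$ it is the $r$-fold Frobenius, and it induces $G/G_{(r)}\cong G$. The next lemma is all that we need to know about Frobenius. Compare the proof of \cite[Proposition 2.1]{Pri}, where the same kind of factorization is used to bound torsion.

\begin{lemma}\label{frobenius}
The $X$-scheme $P$ is the pullback of $U\to X$ along $F:X\to X$. Moreover, $F^{*}y_{i}=p^{rr_{i}}y_{i}$ in $CH^{*}(X)_{(p)}$.
\end{lemma}
\begin{proof}
The map $F:U\to U$ factors through a map $P\to U$ that covers $F:X\to X$ and is equivariant for $G/G_{(r)}\cong G$. The induced map from $P$ to the pullback of $U$ is a map of $G$-torsors, and so it is an isomorphism.

Since $F(t)=t^{p^{r}}$ on $T$, pullback by $F$ on $U/T$ multiplies the first Chern class of each character by $p^{r}$. On $U/T$, the class $y_{i}$ is a homogeneous polynomial of degree $r_{i}$ in these Chern classes. The formula follows, because $CH^{*}(X)_{(p)}\to CH^{*}(U/T)_{(p)}$ is injective by Theorem \ref{flag}.
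\end{proof}

\section{Motive of the universal torsor}\label{sectorsor}

From now on we take $N\geq 2(r_{1}+\cdots+r_{m})+\max_{a}d_{a}$. Let $\mathcal{T}$ be the strictly full triangulated subcategory of $\D(X,\Lambda)$ generated by the objects $\Lambda(j)$ with $0\leq j\leq N$.

\begin{lemma}\label{tate}
The motive $M_{X}(U)$ belongs to $\mathcal{T}$.
\end{lemma}
\begin{proof}
The classes $e_{a}$ define a map
\[
e:M_{X}(U/T)\to\bigoplus_{a}\Lambda\{d_{a}\}.
\]
Let $Y$ be an affine scheme, smooth over $X$. Applying $\Hom(M_{X}(Y)(-j)[-i],-)$ to the dual of $e$ gives the map
\[
\bigoplus_{a}H^{i-2d_{a}}(Y,\Lambda(j-d_{a}))\to H^{i}(Y\times_{X}(U/T),\Lambda(j)),\qquad (c_{a})\mapsto\sum_{a} c_{a}e_{a}.
\]
This is bijective by Theorem \ref{flag} for the torsor $Y\times_{X}U$. So the dual of $e$ is an isomorphism by (M1). By (M3) and (M4), $M_{X}(U/T)\cong M_{X}(U/B)$ is strongly dualizable. Hence $e$ is an isomorphism.

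The map $U\to U/T$ is a tower of $m$ torsors under $\mathbb{G}_{m}$. Their Gysin triangles build $M_{X}(U)$ from shifts of the $\Lambda(j)$ with $0\leq j\leq m+\max_{a}d_{a}\leq N$.
\end{proof}

For each $i$, choose a distinguished triangle
\begin{equation}\label{defK}
\Lambda\{r_{i}\}[-1]\xrightarrow{\ \iota_{i}\ }K_{i}\xrightarrow{\ \epsilon_{i}\ }\Lambda\xrightarrow{\ y_{i}\ }\Lambda\{r_{i}\}
\end{equation}
in $\D(X,\Lambda)$. The class $y_{i}$ vanishes on $U$, since $CH^{r_{i}}(U)=0$. Hence the structure map $M_{X}(U)\to\Lambda$ equals $\epsilon_{i}\phi_{i}$ for some $\phi_{i}:M_{X}(U)\to K_{i}$. Using the diagonal of $U$ over $X$, define
\[
\phi:M_{X}(U)\xrightarrow{\ \Delta\ }M_{X}(U)^{\otimes m}\xrightarrow{\ \phi_{1}\otimes\cdots\otimes\phi_{m}\ }K_{1}\otimes\cdots\otimes K_{m}.
\]

\begin{theorem}\label{koszul}
The map $\phi$ is an isomorphism in $\D(X,\Lambda)$.
\end{theorem}
\begin{proof}
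Put $L_{0}=\Lambda$ and $L_{s}=K_{1}\otimes\cdots\otimes K_{s}$. Tensoring \eqref{defK} with $L_{s-1}$ gives a distinguished triangle
\begin{equation}\label{triangleL}
L_{s}\to L_{s-1}\xrightarrow{\ y_{s}\ }L_{s-1}\{r_{s}\}\to L_{s}[1].
\end{equation}
As $r_{1}+\cdots+r_{m}\leq N$, these triangles show that $L_{m}\in\mathcal{T}$.

We claim that, in weights $\leq N$, the map $\epsilon_{1}\otimes\cdots\otimes\epsilon_{s}:L_{s}\to\Lambda$ induces an isomorphism
\[
H^{**}(k,\Lambda)[y_{1},\ldots,y_{m}]/(y_{1},\ldots,y_{s})\cong H^{**}(L_{s}).
\]
For $s=0$ this is Lemma \ref{cohBG}. If the claim holds for $s-1$, then multiplication by $y_{s}$ is an injection $H^{i-2r_{s},j-r_{s}}(L_{s-1})\to H^{i,j}(L_{s-1})$ for all $i$ and all $j\leq N$. The long exact sequence of \eqref{triangleL} identifies its cokernel with $H^{i,j}(L_{s})$, which proves the claim for $s$.

Now consider the maps
\[
H^{**}(k,\Lambda)\to H^{**}(L_{m})\xrightarrow{\ \phi^{*}\ }H^{**}(U,\Lambda).
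\]
Their composite is the usual pullback, because $(\epsilon_{1}\otimes\cdots\otimes\epsilon_{m})\phi$ is the structure map. In weights $\leq N$, the first map is bijective by the claim and the composite is bijective by \eqref{contractible}. So $\phi^{*}$ is bijective in these weights.

Let $C$ be a cone of $\phi$. We have shown that $\Hom(C,\Lambda(j)[i])=0$ for all $i$ and all $j\leq N$. Therefore $\Hom(C,Z)=0$ for every $Z\in\mathcal{T}$. But $C$ itself lies in $\mathcal{T}$, since $L_{m}$ does and $M_{X}(U)$ does by Lemma \ref{tate}. Thus $\Hom(C,C)=0$, and so $C=0$.
\end{proof}

\section{Motivic cohomology of $G$ and $BG_{(r)}$}\label{secmain}

For a subset $I=\{i_{1}<\cdots<i_{l}\}$ of $\{1,\ldots,m\}$, put $r_{I}=r_{i_{1}}+\cdots+r_{i_{l}}$. Given classes $g_{1},\ldots,g_{m}$, put $g_{I}=g_{i_{1}}\cdots g_{i_{l}}$, with $g_{\varnothing}=1$.

\begin{proposition}\label{splitting}
There are classes $g_{i}\in H^{2r_{i}-1}(P,\Fp(r_{i}))$ with $\delta(g_{i})=p^{rr_{i}-1}y_{i}$ whose products define an isomorphism
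\begin{equation}\label{split}
(g_{I})_{I}:M_{X}(P)\xrightarrow{\ \sim\ }\bigoplus_{I}\Fp\{r_{I}\}[-|I|]
\end{equation}
in $\D(X,\Fp)$.
\end{proposition}
\begin{proof}
By Lemma \ref{frobenius} and Theorem \ref{koszul}, we have an isomorphism
\begin{equation}\label{motiveP}
F^{*}\phi:M_{X}(P)\xrightarrow{\ \sim\ }F^{*}K_{1}\otimes\cdots\otimes F^{*}K_{m}.
\end{equation}
Put $z_{i}=p^{rr_{i}-1}y_{i}$, so that $F^{*}y_{i}=pz_{i}$. In the following diagram in $\D(X,\Lambda)$, the top row is the pullback of \eqref{defK}. The bottom row is the Bockstein triangle, in which $\rho$ is reduction mod $p$ up to sign.
\[
\begin{tikzcd}[column sep=large]
{\Lambda\{r_{i}\}[-1]} \arrow[r,"F^{*}\iota_{i}"] \arrow[d,equal] & F^{*}K_{i} \arrow[r,"F^{*}\epsilon_{i}"] \arrow[d,dashed,"\gamma_{i}"] & \Lambda \arrow[r,"pz_{i}"] \arrow[d,"z_{i}"] & {\Lambda\{r_{i}\}} \arrow[d,equal]\\
{\Lambda\{r_{i}\}[-1]} \arrow[r,"\rho"] & {\Fp\{r_{i}\}[-1]} \arrow[r,"\delta"] & {\Lambda\{r_{i}\}} \arrow[r,"p"] & {\Lambda\{r_{i}\}}
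\end{tikzcd}
\]
The right square commutes, so some $\gamma_{i}$ completes the diagram to a map of triangles. Define $g_{i}=\gamma_{i}\circ F^{*}\phi_{i}$. The middle square gives $\delta(g_{i})=z_{i}$ on $P$.

Now reduce mod $p$, and use adjunction to view $\gamma_{i}$ as a map in $\D(X,\Fp)$. The left square says that $\gamma_{i}$ is, up to sign, a left inverse of $F^{*}\iota_{i}$. So the reduced top row splits, and
\[
(F^{*}\epsilon_{i},\gamma_{i}):F^{*}K_{i}\xrightarrow{\ \sim\ }\Fp\oplus\Fp\{r_{i}\}[-1]\qquad\text{in }\D(X,\Fp).
\]
The composite of this isomorphism with $F^{*}\phi_{i}$ is $(1,g_{i})$. Tensor these $m$ isomorphisms and compose with the reduction of \eqref{motiveP}. Since $\phi$ was defined by the diagonal, the components of the resulting isomorphism are the cup products $g_{I}$.
\end{proof}

As $r_{i}\leq N$, we may regard the $g_{i}$ as classes on $BG_{(r)}$. Choose a point of $U(k)$. The fiber of $P\to X$ over its image is $G/G_{(r)}\cong G$. Let $x_{i}$ be the restriction of $g_{i}$ to this fiber.

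\begin{theorem}\label{main}
The products $x_{I}$ form a basis of $H^{**}(G,\Fp)$ over $\Fp$. The products $g_{I}$ form a basis of $H^{**}(BG_{(r)},\Fp)$ over $CH^{*}(BG)/p=\Fp[y_{1},\ldots,y_{m}]$. Both parts of Theorem \ref{intro} hold for the classes $g_{i}$.
\end{theorem}
\begin{proof}
For the first assertion, pull \eqref{split} back to the chosen point of $X$, take cohomology, and use \eqref{point}.

Taking the cohomology of \eqref{split} itself shows that the $g_{I}$ form a basis of $H^{**}(P,\Fp)$ over $H^{**}(X,\Fp)$. By Lemma \ref{cohBG} and \eqref{point}, the map
\[
\theta:\bigoplus_{I}\Fp[y_{1},\ldots,y_{m}]\to H^{**}(BG_{(r)},\Fp),\qquad (c_{I})\mapsto\sum_{I}c_{I}g_{I},
\]
is then bijective in weights $\leq N$. Here the $I$th summand is shifted by the bidegree of $g_{I}$.

To reach higher weights, repeat the construction with any $N'>N$. This gives classes $g'_{I}$ of the same bidegrees that form a basis in weights $\leq N'$. Each $g'_{I}$ has weight $r_{I}\leq N$, so it lies in the image of $\theta$. Thus $\theta$ is surjective in each bidegree of weight $\leq N'$, and its source and target have the same finite dimension there. Hence $\theta$ is bijective.

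The two bases give the module isomorphisms of Theorem \ref{intro}, under which $cg_{I}$ corresponds to $c\otimes x_{I}$. If $p>2$, classes of odd degree anticommute and have square zero, so these are isomorphisms of rings. The Bockstein formula is part of Proposition \ref{splitting}.
\end{proof}

\section{Torsion and squares}\label{seccomplements}

We end with two further consequences. The first recovers the order of $y_{i}$ found in \cite[Proposition 6.1]{Pri}. It also shows, as in \cite[Corollary 6.2]{Pri}, that any classes with the right Bocksteins can serve as generators.

\begin{proposition}\label{chow}
\leavevmode
\begin{enumerate}
\item We have $CH^{*}(BG_{(r)})_{(p)}\cong\Lambda[y_{1},\ldots,y_{m}]/(p^{rr_{1}}y_{1},\ldots,p^{rr_{m}}y_{m})$. In particular, $y_{i}$ has order exactly $p^{rr_{i}}$.
\item If $h_{i}\in H^{2r_{i}-1}(BG_{(r)},\Fp(r_{i}))$ are any classes with $\delta(h_{i})=p^{rr_{i}-1}y_{i}$, then the products $h_{I}$ form a basis of $H^{**}(BG_{(r)},\Fp)$ over $CH^{*}(BG)/p$.
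\end{enumerate}
\end{proposition}
\begin{proof}
Pull the triangles \eqref{triangleL} back along $F$. By induction on $s$, their long exact sequences give $H^{i,j}(F^{*}L_{s})=0$ for $i>2j$, and
\[
\bigoplus_{j}H^{2j,j}(F^{*}L_{s})=CH^{*}(X)_{(p)}/(F^{*}y_{1},\ldots,F^{*}y_{s}).
\]
As $F^{*}L_{m}\cong M_{X}(P)$ and $N$ is arbitrarily large, this proves (1).

For (2), Theorem \ref{main} and a comparison of bidegrees give $h_{i}-g_{i}=\sum_{j}a_{j}g_{j}$, with $a_{j}\in R$ homogeneous of degree $r_{i}-r_{j}$. Applying $\delta$, we find that $\sum_{j}p^{rr_{j}-1}a_{j}y_{j}$ lies in the ideal in (1). When $r_{j}=r_{i}$, the coefficient of the monomial $y_{j}$ shows that $p$ divides the constant $a_{j}$. Hence $h_{i}\equiv g_{i}$, and so $h_{I}\equiv g_{I}$, modulo $(y_{1},\ldots,y_{m})$. The graded Nakayama lemma finishes the proof.
\end{proof}

\begin{proposition}\label{squares}
If $p=2$, then $g_{i}^{2}=0$ and $x_{i}^{2}=0$ for all $i$. Hence the isomorphisms of Theorem \ref{intro} are isomorphisms of rings for every $p$.
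\end{proposition}
\begin{proof}
Write $\pi_{1},\pi_{2}$ for the projections of $U\times_{X}U$, and also for those of $P\times_{X}P$. The map $\phi_{i}\pi_{1}-\phi_{i}\pi_{2}$ is killed by $\epsilon_{i}$, so it equals $\iota_{i}\xi$ for some $\xi\in H^{2r_{i}-1}(U\times_{X}U,\Lambda(r_{i}))$. Graded commutativity gives $2\xi^{2}=0$.

All the $y_{j}$ vanish on $U$. So Theorem \ref{koszul}, pulled back to $U$, shows that $H^{**}(U\times_{X}U,\Lambda)$ is free over $H^{**}(U,\Lambda)$ on generators of weights $r_{I}\geq0$. The ring $H^{**}(k,\Lambda)$ is torsion-free, by \eqref{point} and the Bockstein sequence. By \eqref{contractible}, $H^{**}(U\times_{X}U,\Lambda)$ is therefore torsion-free in weights $\leq N$. As $2r_{i}\leq N$, we get $\xi^{2}=0$.

Pulling back along $F$ and composing with $\gamma_{i}$ gives $\pi_{1}^{*}g_{i}-\pi_{2}^{*}g_{i}=\rho(F^{*}\xi)$ on $P\times_{X}P$. Squaring, we obtain $\pi_{1}^{*}(g_{i}^{2})=\pi_{2}^{*}(g_{i}^{2})$. By the tensor square of \eqref{split}, the classes $\pi_{1}^{*}g_{I}\cdot\pi_{2}^{*}g_{J}$ are linearly independent over $H^{**}(X,\mathbb{F}_{2})$. So in the expansion $g_{i}^{2}=\sum_{I}c_{I}g_{I}$, every $c_{I}$ with $I\neq\varnothing$ is zero. Finally, $c_{\varnothing}$ lies in $H^{4r_{i}-2}(X,\mathbb{F}_{2}(2r_{i}))$, which vanishes by Lemma \ref{cohBG} and \eqref{point}. Thus $g_{i}^{2}=0$, and $x_{i}^{2}=0$ by restriction.
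\end{proof}

\end{document}
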